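\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ssq}{\subseteq}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\supp}{supp}

\title{Spectral sets and multiple lattice tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

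\begin{abstract}
We show that a bounded measurable spectral set in $\R^d$ is a multiple lattice tile if one of its spectra, periodic or not, lies in finitely many cosets of a lattice. In particular, every spectral subset of a torus multi-tiles with a finite subgroup. This gives a negative answer to Matolcsi's question whether a nowhere dense set can be spectral, for tori of all dimensions and for Euclidean sets with a spectrum of the above kind.

On the two-torus, we show in addition that every measurable spectral set has a periodic spectrum.
\end{abstract}

\maketitle

\section{Introduction}

A bounded measurable set $\Omega\ssq\R^d$ is {\em spectral} if $L^2(\Omega)$ has an orthogonal basis of exponentials. Fuglede conjectured that these are exactly the sets which tile by translations \cite{Fuglede}. This fails in general \cite{Tao,Matolcsi}, even in the plane \cite{Zhang}, and it is natural to ask how much of a tiling a spectral set has to retain. Lev and Matolcsi proved that it always tiles weakly, that is, with a positive measure in place of the translation set \cite{LM}. On the line more is true: Iosevich and Kolountzakis showed that every spectrum is periodic, so that every spectral set is a multiple lattice tile \cite{IK}.

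In higher dimensions, spectra need not be periodic, and multi-tiling is not known for general measurable sets. We prove it for a class of spectra that contains the periodic ones and all subsets of lattices. Definitions are collected in Section~\ref{Preliminaries}.

\begin{thm}\label{t.multi}
Let $\Omega\ssq\R^d$ be a bounded measurable set of positive measure. If $\Omega$ has a spectrum that is contained in finitely many cosets of a lattice $L$, then $\Omega$ multi-tiles $\R^d$ with the lattice $q^{-1}L^*$ for some $q\in\N$.

In particular, every spectral subset of $\T^d$ multi-tiles $\T^d$ with a finite subgroup.
\end{thm}

Nothing is assumed about the boundary of $\Omega$. This matters for a question raised by Matolcsi in \cite{Matolcsi}: can a bounded nowhere dense set be spectral? According to \cite[Section~1]{KLM}, the expected negative answer had been established only in dimension one. The same paper excludes products in which one factor is a symmetric Cantor set. A related result of \cite{LM} says that bounded open spectral sets have a boundary of measure zero. Since a finite union of nowhere dense sets cannot cover almost all of a ball, Theorem~\ref{t.multi} has the following consequence.

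\begin{cor}\label{c.nowhere_dense}
For every $d\geq1$, no nowhere dense subset of $\T^d$ is spectral, and no bounded nowhere dense subset of $\R^d$ has a spectrum contained in finitely many cosets of a lattice.
\end{cor}

This settles the question on tori. In $\R^d$ it is a partial answer, since we do not treat sets all of whose spectra meet infinitely many cosets of every lattice. In dimension two, the conclusion for tori can be strengthened.

\begin{thm}\label{t.periodic}
Every spectral subset of $\T^2$ has a periodic spectrum.
\end{thm}

If a spectrum $\Lambda$ is periodic, multi-tiling follows at once, because $\Lambda-\Lambda$ contains a lattice. This is no longer true in the setting of Theorem~\ref{t.multi} (see Remark~\ref{r.no_lattice}), and our proof has two steps. One shows that the Fourier transform of $\Lambda$ is supported on a union of rational affine subspaces, and fills each of them completely. The other spreads the diffraction measure of $\Lambda$ along these subspaces. This preserves the identity that expresses completeness, and it produces an autocorrelation which is strictly positive on a lattice.

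The first step is a version in several variables of Szeg\H{o}'s theorem that a finitely valued sequence with a spectral gap is periodic. For stationary processes, that theorem is studied by Borichev, Sodin and Weiss \cite{BSW}, who ask for an extension to $\Z^d$. Lachi\`eze-Rey obtained one under a topological assumption on the spectral support \cite{LachiezeRey}. Our argument combines a theorem of Kari and Szabados \cite{KS} with a determinant estimate in the spirit of the classical proof of the P\'olya--Carlson theorem. The use of the diffraction measure of a spectrum follows \cite{LM}. Theorem~\ref{t.periodic} relies in addition on a theorem of Greenfeld and Tao \cite{GT}.

\medskip
Section~\ref{Preliminaries} fixes notation and states the results that we use. The two steps of the proof of Theorem~\ref{t.multi} occupy the two subsections of Section~\ref{SpectralImpliesMultitiling}, and can be read independently. Section~\ref{TwoTorus} contains the proof of Theorem~\ref{t.periodic}, and Section~\ref{Examples} discusses the scope of the results.

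\section{Preliminaries}\label{Preliminaries}

\subsection{Spectra and multi-tilings}\label{Spectra}

We write $e(t)=e^{2\pi it}$ and $\widehat g(\xi)=\int g(x)e(-\xi\cdot x)\,dx$. Throughout, $\Omega\ssq\R^d$ is a bounded measurable set of measure $|\Omega|>0$, and $f=1_\Omega$. A set $\Lambda\ssq\R^d$ is a {\em spectrum} of $\Omega$ if the functions $x\mapsto e(\lambda\cdot x)$, $\lambda\in\Lambda$, form an orthogonal basis of $L^2(\Omega)$. By Parseval's identity, this is equivalent to
\begin{equation}\label{e.parseval}
 \sum_{\lambda\in\Lambda}|\widehat f(\xi-\lambda)|^2 \ =\ |\Omega|^2\qquad(\xi\in\R^d).
\end{equation}
We identify subsets of $\T^d=\R^d/\Z^d$ with subsets of $[0,1)^d$, and call them spectral if they have a spectrum in $\Z^d$. A spectrum is {\em periodic} if it is invariant under a lattice. Lattices always have full rank.

The set $\Omega$ {\em multi-tiles} with a lattice $L'$ if $\sum_{t\in L'}f(x+t)$ is almost everywhere constant. Expanding this sum in a Fourier series shows that this happens if and only if $\widehat f$ vanishes at all non-zero points of the dual lattice $(L')^*$. A linear change of variables reduces Theorem~\ref{t.multi} to the case $L=\Z^d$. We therefore consider sets of the form
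\begin{equation}\label{e.cosets}
 \Lambda\ =\ \bigcup_{j=1}^m\ \{a_j+n \mid u_j(n)=1\},\qquad u_j\colon\Z^d\to\{0,1\},
\end{equation}
where $a_1,\ldots,a_m\in\R^d$ are distinct modulo $\Z^d$.

For bounded $v\colon\Z^d\to\C$, let $\check v$ be the periodic distribution $\sum_n v(n)e(n\cdot x)$ on $\R^d$. Similarly, we set
\[
 \check\delta_\Lambda\ =\ \sum_{\lambda\in\Lambda}e(\lambda\cdot x)\ =\ \sum_{j=1}^m e(a_j\cdot x)\,\check u_j,
 \qquad \Sigma(\Lambda)\ =\ \supp\check\delta_\Lambda .
\]
Let $\Phi(x)=|\Omega\cap(\Omega+x)|$ and $\Delta=\{x\mid\Phi(x)>0\}$. Then $\Phi$ is continuous and even, $\widehat\Phi=|\widehat f|^2$, and $\Delta$ is a bounded open neighbourhood of $0$. As $\Omega$ is bounded, $\widehat\Phi$ is summable over every coset of $\Z^d$. The following spectral gap is well known (compare \cite{IK,LM}).

\begin{lem}\label{l.gap}
If $\Lambda$ is a spectrum of $\Omega$, then $\check\delta_\Lambda=|\Omega|\delta_0$ on $\Delta$. In particular, $\Sigma(\Lambda)\cap\Delta=\{0\}$.
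\end{lem}
\begin{proof}
Let $\varphi\in C_c^\infty(\Delta)$. By Wiener's lemma, $\varphi=\Phi\psi$ with $\widehat\psi\in L^1(\R^d)$. Hence $\widehat\varphi=|\widehat f|^2*\widehat\psi$, and \eqref{e.parseval} gives $\sum_\lambda\widehat\varphi(-\lambda)=|\Omega|^2\psi(0)=|\Omega|\varphi(0)$.
\end{proof}

\subsection{Torsion cosets and rational flats}

Let $\pi\colon\R^d\to\T^d$ be the projection. A linear subspace $V\ssq\R^d$ is {\em rational} if it is spanned by integer vectors. A {\em rational flat} is a set $t+V$ with $t\in\Q^d$ and $V$ rational. Its image $C=\pi(t+V)$ is called a {\em torsion coset}, and we write $V_C=V$. Thus, torsion cosets are the translates of subtori by points of finite order, and there are countably many of them.

\begin{lem}\label{l.smallest_coset}
Every $x\in\T^d$ lies in a smallest torsion coset $C(x)$. If $K$ is a subgroup of $\Z^d$, then the character $k\mapsto e(k\cdot x)$ of $K$ has finite order if and only if $V_{C(x)}\perp K$.
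\end{lem}
\begin{proof}
Let $H$ be the identity component of the closure of $\Z x$. Some non-zero multiple of $x$ lies in the divisible group $H$, so $x+H$ is a torsion coset. Moreover, every closed subgroup that contains a non-zero multiple of $x$ contains $H$. Applied to subtori, this shows that $C(x)=x+H$ is the smallest torsion coset through $x$. Applied to the annihilator of $K$, it shows that finite order implies $V_{C(x)}\perp K$. Conversely, if $V_{C(x)}\perp K$, then $x$ defines the same character of $K$ as any torsion point of $C(x)$.
\end{proof}

The Borel sets $C^\circ=\{x\in\T^d\mid C(x)=C\}$ form a countable partition of $\T^d$.

\subsection{Finitely valued configurations}\label{Configurations}

Let $\Qbar\ssq\C$ be the field of algebraic numbers and $R_d=\Qbar[z_1^{\pm1},\ldots,z_d^{\pm1}]$. We regard $P\in R_d$ as an entire function of $x$ by putting $z_\ell=e(x_\ell)$. By a {\em configuration} we mean a function $v\colon\Z^d\to\Qbar$ with finitely many values. Configurations form an $R_d$-module, with $(z^k*v)(n)=v(n-k)$. The distribution associated with $P*v$ is $P\check v$. We write $\Ann(v)=\{P\in R_d\mid P*v=0\}$.

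\begin{thm}[Kari and Szabados \cite{KS}]\label{t.KS}
If $v$ is a configuration with $\Ann(v)\neq\{0\}$, then $\Ann(v)$ contains a product $(z^{n_1}-1)\cdots(z^{n_r}-1)$ with $n_1,\ldots,n_r\in\Z^d\setminus\{0\}$.
\end{thm}

In \cite{KS}, this is stated for integer-valued $v$, and the above version follows. Indeed, multiplying a non-zero annihilator by its Galois conjugates and clearing denominators gives one with integer coefficients. The latter annihilates each coordinate of $v$ with respect to a $\Z$-basis of the additive group generated by the values of $v$. It remains to multiply the products obtained for these coordinates.

\begin{thm}[Greenfeld and Tao \cite{GT}]\label{t.GT}
Let $P\in\Z[z_1^{\pm1},z_2^{\pm1}]$ and let $g\colon\Z^2\to\Z$ be periodic. If $P*1_A=g$ holds for some $A\ssq\Z^2$, then it holds for some periodic $A\ssq\Z^2$.
\end{thm}

Let $I(C)\ssq R_d$ be the ideal of polynomials vanishing on a torsion coset $C$ of dimension $k$. After a change of coordinates in $\mathrm{GL}_d(\Z)$, we may write $x=(x',x'')\in\R^k\times\R^{d-k}$ and assume $C=\T^k\times\{t''\}$ with $t''$ rational. We call such coordinates {\em adapted} to $C$. Then $I(C)$ is generated by the polynomials $z_\ell-e(t''_\ell)$, $\ell>k$, and $R_d/I(C)=R_k$. A configuration $v$ annihilated by $I(C)$ is determined by the configuration $v^\circ=v(\cdot,0)$ on $\Z^k$, and
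\begin{equation}\label{e.reduction}
 v(n',n'')=v^\circ(n')\,e(-n''\cdot t''),\qquad
 \check v=\check v^{\circ}\otimes\sum_{p\in\Z^{d-k}}\delta_{t''+p}.
\end{equation}

\subsection{Autocorrelation and diffraction}\label{Diffraction}

Let $\Lambda$ be a spectrum of $\Omega$ of the form \eqref{e.cosets}. Let $X$ be the closure of the shift orbit of $u=(u_1,\ldots,u_m)$ in $(\{0,1\}^m)^{\Z^d}$, and fix a shift-invariant probability measure $\mu$ on $X$. Each $\omega\in X$ defines a set $\Lambda_\omega$ by \eqref{e.cosets}. The distribution $\check\delta_{\Lambda_\omega}$ is a limit of distributions $e(-n\cdot x)\check\delta_\Lambda$ with $n\in\Z^d$. It is therefore supported in $\Sigma(\Lambda)$ and equals $|\Omega|\delta_0$ on $\Delta$.

By Bochner's theorem, there is a positive semidefinite matrix $(\Gamma_{ij})$ of finite complex measures on $\T^d$ such that
\[
 \int_X\omega_i(n)\,\omega_j(0)\,d\mu(\omega)\ =\ \int_{\T^d}e(-n\cdot x)\,d\Gamma_{ij}(x)\qquad(n\in\Z^d).
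\]
Denote the periodic lift of $\Gamma_{ij}$ to $\R^d$ by $\tilde\Gamma_{ij}$. The {\em diffraction} is the positive measure
\[
 \gamma\ =\ \sum_{i,j}e\big((a_i-a_j)\cdot x\big)\,\tilde\Gamma_{ij}.
\]
For a Borel set $B\ssq\T^d$ and $\xi\in\R^d$, we set
\begin{equation}\label{e.eta}
 \eta_B(\xi)\ =\ \sum_{\substack{i,j\\ \xi-a_i+a_j\in\Z^d}}\ \int_B e\big(-(\xi-a_i+a_j)\cdot x\big)\,d\Gamma_{ij}(x).
\end{equation}
This function is supported on finitely many cosets of $\Z^d$. The {\em autocorrelation} $\eta=\eta_{\T^d}$ is non-negative, since $\omega_i(n)\omega_j(0)\geq0$. Finally, let $\tau=\sum_j\Gamma_{jj}$. As the $a_j$ are distinct modulo $\Z^d$, we have
\begin{equation}\label{e.eta_integer}
 \eta_B(n)=\int_B e(-n\cdot x)\,d\tau(x)\qquad(n\in\Z^d).
\end{equation}

\begin{lem}\label{l.diffraction}
The following statements hold.
\begin{enumerate}
\item[(i)] $\supp\gamma\ssq\Sigma(\Lambda)$, and $\gamma=|\Omega|^2\delta_0$ on $\Delta$.
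\item[(ii)] $\eta(0)=|\Omega|$ and $\tau(\{0\})>0$.
\item[(iii)] For all Borel sets $B\ssq\T^d$ and all $t\in\R^d$,
\[
 \int_{\pi^{-1}(B)}\Phi(x-t)\,d\gamma(x)\ =\ \sum_\xi|\widehat f(\xi)|^2\,\eta_B(\xi)\,e(\xi\cdot t),
\]
and the series converges absolutely.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\varphi\in C_c^\infty(\R^d)$ have support of diameter less than one, and let $\varphi_j$ be the periodisation of $\varphi(x)e(a_j\cdot x)$. Then $\langle\check\delta_{\Lambda_\omega},\varphi\rangle=\sum_{j,n}\omega_j(n)\widehat\varphi_j(-n)$, so that
\[
 \int_X|\langle\check\delta_{\Lambda_\omega},\varphi\rangle|^2\,d\mu
 \ =\ \sum_{i,j}\int_{\T^d}\varphi_i\overline{\varphi_j}\,d\Gamma_{ij}\ =\ \int|\varphi|^2\,d\gamma .
\]
This gives (i). If $\varphi$ is supported in a small ball around $0$, then
\[
 |\Omega|\varphi(0)\ =\ \int_X\langle\check\delta_{\Lambda_\omega},\varphi\rangle\,d\mu\ =\ \varphi(0)\sum_j\int_X\omega_j(0)\,d\mu\ =\ \varphi(0)\,\eta(0).
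\]
Further, the entries of the positive semidefinite matrix $(\Gamma_{ij}(\{0\}))$ add up to $\gamma(\{0\})>0$, so its trace is positive. This proves (ii).

For (iii), let $b=a_i-a_j$. The periodisation of $\Phi(x-t)e(b\cdot x)$ is continuous and has the absolutely convergent Fourier series
\[
 \sum_{n\in\Z^d}|\widehat f(n+b)|^2\,e\big((n+b)\cdot t\big)\,e(-n\cdot x).
\]
Integrate it over $B$ with respect to $\Gamma_{ij}$, and sum over $i$ and $j$.
\end{proof}

\section{Spectral implies multi-tiling}\label{SpectralImpliesMultitiling}

In this section we prove Theorem~\ref{t.multi}. We first reduce it to a geometric property of $\Sigma(\Lambda)$. We then show that every set of the form \eqref{e.cosets} has this property, whether it is a spectrum or not.

\subsection{A criterion for multi-tiling}

\begin{lem}\label{l.criterion}
Let $\Lambda$ be a spectrum of $\Omega$ of the form \eqref{e.cosets}, and suppose that $\Sigma(\Lambda)$ is a union of rational flats. Then there is $q\in\N$ such that $\widehat f$ vanishes on $q\Z^d\setminus\{0\}$.
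\end{lem}
\begin{proof}
We use the notation of Section~\ref{Diffraction} and define a modified autocorrelation by
\[
 \eta'(\xi)\ =\ \sum_{C\,:\,V_C\perp\xi}\eta_{C^\circ}(\xi),
\]
where $C$ runs through the torsion cosets. Note that $\eta'(0)=\eta(0)=|\Omega|$.

\smallskip
{\em Step 1: We have $\sum_{\xi\neq0}|\widehat f(\xi)|^2\eta'(\xi)=0$.}
Let $C$ be a torsion coset of positive dimension and $x\in\Sigma(\Lambda)\cap\pi^{-1}(C^\circ)$. By assumption, $x$ lies in a rational flat contained in $\Sigma(\Lambda)$. The image of this flat contains $C(\pi(x))=C$, and hence $x+V_C\ssq\Sigma(\Lambda)$. Since $\Delta$ is open and meets $\Sigma(\Lambda)$ in a single point, $x+V_C$ is disjoint from $\Delta$. Lemma~\ref{l.diffraction}\,(i) and (iii) now give
\[
 \sum_\xi|\widehat f(\xi)|^2\,\eta_{C^\circ}(\xi)\,e(\xi\cdot t)\ =\ 0\qquad(t\in V_C).
\]
Taking the mean value over $t\in V_C$, we obtain
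\begin{equation}\label{e.stratum}
 \sum_{\xi\perp V_C}|\widehat f(\xi)|^2\,\eta_{C^\circ}(\xi)\ =\ 0 .
\end{equation}
If $C$ is a single point, then the left-hand side of \eqref{e.stratum} equals $\int_{\pi^{-1}(C)}\Phi\,d\gamma$. By Lemma~\ref{l.diffraction}\,(i), this is $|\Omega|^3$ for $C=\{0\}$ and zero otherwise.

We now sum over all $C$. The double series converges absolutely, as $|\eta_{C^\circ}|\leq\sum_{i,j}|\Gamma_{ij}|(C^\circ)$. The result is $\sum_\xi|\widehat f(\xi)|^2\eta'(\xi)=|\Omega|^3$, and the term $\xi=0$ alone equals $|\Omega|^3$.

\smallskip
{\em Step 2: We have $\eta'\geq0$.}
Fix $\xi$, let $W$ be the smallest rational subspace containing $\xi$, and put $K=W\cap\Z^d$. Since $V_C^\perp$ is rational, $V_C\perp\xi$ holds if and only if $V_C\perp K$. Consider the sets
\[
 G_\ell=\{x\in\T^d\mid e(k\cdot x)=1\text{ for all }k\in\ell!\,K\}.
\]
By Lemma~\ref{l.smallest_coset}, they increase to the union of all $C^\circ$ with $V_C\perp\xi$. Hence $\eta'(\xi)=\lim_{\ell\to\infty}\eta_{G_\ell}(\xi)$. On the other hand, the averages of $e(-k\cdot x)$ over growing boxes in the group $\ell!\,K$ converge pointwise to $1_{G_\ell}(x)$. By \eqref{e.eta} and dominated convergence, $\eta_{G_\ell}(\xi)$ is the limit of the corresponding averages of $\eta(\xi+k)$. These are non-negative.

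\smallskip
{\em Step 3: We have $\eta'>0$ on $q\Z^d$ for some $q\in\N$.}
Let $B_q$ be the union of all $C^\circ$ such that $C$ contains no point $t$ with $qt=0$. The sets $B_{\ell!}$ decrease to the empty set. By Lemma~\ref{l.diffraction}\,(ii), we can therefore choose $q$ with $\tau(B_q)<\tau(\{0\})$.

Let $n\in q\Z^d$. If $V_C\perp n$ and $C$ contains a point $t$ with $qt=0$, then $e(-n\cdot x)=1$ on $C$, so that $\eta_{C^\circ}(n)=\tau(C^\circ)\geq0$ by \eqref{e.eta_integer}. The coset $C=\{0\}$ is of this kind. The remaining terms of $\eta'(n)$ have total modulus at most $\tau(B_q)$. Thus $\eta'(n)\geq\tau(\{0\})-\tau(B_q)>0$.

\smallskip
By Steps 1 and 2, we have $\widehat f(\xi)=0$ whenever $\xi\neq0$ and $\eta'(\xi)>0$. Step 3 now yields the assertion.
\end{proof}

\subsection{The Fourier support is a union of flats}

In view of Lemma~\ref{l.criterion} and the Fourier characterisation of multi-tiling in Section~\ref{Spectra}, Theorem~\ref{t.multi} is a consequence of the following statement.

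\begin{prop}\label{p.flats}
If $\Lambda$ is of the form \eqref{e.cosets}, then $\Sigma(\Lambda)$ is a locally finite union of rational flats.
\end{prop}

The idea is that every local analytic relation between the distributions $\check u_j$ comes from polynomial relations between the $u_j$, and the latter are global. The arithmetic input is the next lemma.

\begin{lem}\label{l.determinant}
Let $v_1,\ldots,v_r$ be configurations on $\Z^k$, where $k\geq1$. Let $\psi_1,\ldots,\psi_r$ be smooth functions on an open set $U\ssq\R^k$, not all identically zero, such that $\sum_i\psi_i\check v_i=0$ on $U$. Then there are $P_1,\ldots,P_r\in R_k$, not all zero, with $\sum_iP_i*v_i=0$.
\end{lem}
\begin{proof}
We may assume that all values of the $v_i$ are algebraic integers in a number field of degree $\kappa$. Let $b\geq1$ bound the moduli of all their conjugates.

Choose $\chi\in C_c^\infty(U)$ with support of diameter less than one such that not all $\chi\psi_i$ vanish, and let $g_i(n)=\int\chi(x)\psi_i(x)e(n\cdot x)\,dx$. Then $g=(g_1,\ldots,g_r)$ is a non-zero, rapidly decreasing element of $\ell^2(\Z^k;\C^r)$. We normalise $\chi$ so that $\|g\|_2=1$. Testing the hypothesis against $\chi(x)e(-(p+s)\cdot x)$ gives
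\begin{equation}\label{e.relation}
 \sum_{i=1}^r\sum_{n\in\Z^k}v_i(n+s)\,g_i(n-p)\ =\ 0\qquad(p,s\in\Z^k).
\end{equation}
Fix $T\in\N$ with $\sum_{p\in T\Z^k\setminus\{0\}}|\langle g,g(\cdot-p)\rangle|\leq1/2$. For finitely supported $(c_p)_{p\in T\Z^k}$, we then have
\begin{equation}\label{e.riesz}
 \Big\|\sum_pc_p\,g(\cdot-p)\Big\|_2^2\ \geq\ \frac12\sum_p|c_p|^2 .
\end{equation}

Given $N\in\N$, let $Q=[-2N,2N]^k\cap\Z^k$ and $D=r\cdot\sharp Q$. Consider the vectors
\[
 \big(v_i(n+s)\big)_{1\leq i\leq r,\ n\in Q}\ \in\ \Qbar^D\qquad(s\in\Z^k).
\]
If they do not span $\Qbar^D$, then a non-zero linear form vanishing on all of them provides the polynomials $P_i$. Suppose for a contradiction that they span $\Qbar^D$ for every $N$. Then we can choose $D$ of them as the rows of an invertible matrix $Y$.

The set $S=T\Z^k\cap[-N,N]^k$ satisfies $\theta D\leq\sharp S\leq D$, where $\theta=r^{-1}(5T)^{-k}$. The numbers $\eps_N=\sum_i\sum_{\|n\|_\infty>N}|g_i(n)|$ decay faster than any power of $N$. Let $h=\sum_{p\in S}c_p\,g(\cdot-p)$ with $\sum_p|c_p|^2=1$. The $\ell^1$-norm of $h$ outside $Q$ is at most $\eps_N\sqrt D$. For large $N$, it follows from \eqref{e.riesz} that the restriction $y\in\C^D$ of $h$ to $Q$ satisfies $\|y\|_2\geq1/2$. By \eqref{e.relation}, every entry of $Yy$ has modulus at most $b\eps_N\sqrt D$. Hence
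\[
 \|Yy\|_2\ \leq\ 2\eps_N\,bD\,\|y\|_2
\]
for all $y$ in a subspace of dimension $\sharp S$. So at least $\theta D$ singular values of $Y$ are at most $2\eps_NbD$.

All singular values of $Y$ and of its Galois conjugates are at most $bD$. As $\det Y$ is a non-zero algebraic integer, its norm has modulus at least one. For large $N$, we obtain
\[
 1\ \leq\ (bD)^{\kappa D}\,(2\eps_N)^{\theta D}.
\]
This is impossible, because $D$ grows only polynomially in $N$.
\end{proof}

From now on, $R=R_d$ and $M$ denotes the $R$-module generated by $u_1,\ldots,u_m$. Its elements are configurations. Recall that the {\em associated primes} of a module are the prime ideals that occur as annihilators of its elements. A finitely generated module over a Noetherian ring has finitely many of them, and at least one unless it is zero \cite[\S6]{Matsumura}.

\begin{lem}\label{l.associated}
Every associated prime of $M$ equals $I(C)$ for some torsion coset $C$.
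\end{lem}
\begin{proof}
Let $\fp=\Ann(v)$ be prime. Choose a torsion coset $C$ of minimal dimension $k$ with $I(C)\ssq\fp$. This is possible, since $I(\T^d)=\{0\}$. In adapted coordinates, $\Ann(v^\circ)=\fp/I(C)$ is a prime ideal of $R_k$.

Suppose that this ideal is non-zero. Then $k\geq1$, and by Theorem~\ref{t.KS} it contains a product of polynomials $z^n-1$. Each of these splits into factors $z^{n_0}-\zeta$, with $n_0\in\Z^k$ primitive and $\zeta$ a root of unity. By primality, the ideal contains one such factor. Together with $I(C)$, this factor generates the ideal of a torsion coset of dimension $k-1$. This contradicts the choice of $C$.
\end{proof}

Given $x\in\R^d$, let $\cO_x$ be the ring of germs at $x$ of holomorphic functions on $\C^d$. It is Noetherian, and it is flat over $R$. The latter holds because analytic local rings are flat over the corresponding algebraic ones \cite{Serre}, and because $y\mapsto(e(y_1),\ldots,e(y_d))$ is locally biholomorphic. Let $\cM_x=\cO_x\otimes_RM$.

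If $\pi(x)\notin C$, then $I(C)\cO_x=\cO_x$. If $\pi(x)\in C$, then adapted coordinates show that $I(C)\cO_x$ is the prime ideal $\fq_C$ of germs that vanish on the complexification of $x+V_C$. By flatness, the associated primes of $\cM_x$ are those of the modules $\cO_x/\fp\cO_x$, where $\fp$ is an associated prime of $M$ \cite[Theorem~23.2]{Matsumura}. Hence, by Lemma~\ref{l.associated},
\begin{equation}\label{e.ass}
 \text{every associated prime of $\cM_x$ equals $\fq_C$ for some $C\in\mathcal C$ with $\pi(x)\in C$,}
\end{equation}
where $\mathcal C$ is a finite set of torsion cosets that does not depend on $x$.

\begin{lem}\label{l.injective}
For every $x\in\R^d$, the $\cO_x$-linear map $\psi\otimes v\mapsto\psi\check v$ from $\cM_x$ to the space of germs of distributions at $x$ is injective.
\end{lem}
\begin{proof}
Suppose that the kernel is non-zero. By \eqref{e.ass}, it contains an element $s$ whose annihilator is $\fq_C$ for some torsion coset $C$ through $\pi(x)$. We use coordinates adapted to $C$, and let $k=\dim C$.

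Let $M'=\{v\in M\mid I(C)*v=0\}$. This is the kernel of the map $M\to M^{d-k}$ given by the generators of $I(C)$. By flatness, we therefore have $s\in\cO_x\otimes_RM'$. Choose a maximal family $v_1,\ldots,v_r\in M'$ that is linearly independent over the domain $R_k=R/I(C)$. Since $M'$ is finitely generated, there is a non-zero $F\in R_k$ with $F*M'\ssq\sum_iR_k*v_i$. Hence
\[
 Fs\ =\ \sum_{i=1}^r\psi_i\otimes v_i\qquad\text{with }\psi_i\in\cO_x .
\]
As $F\notin\fq_C$, we have $Fs\neq0$. Since $\fq_C$ annihilates each $1\otimes v_i$, some $\psi_i$ does not belong to $\fq_C$. In other words, the functions $\psi_i(\cdot,x'')$ do not all vanish identically near $x'\in\R^k$.

On the other hand, $Fs$ lies in the kernel. By \eqref{e.reduction}, this means that
\[
 \sum_{i=1}^r\psi_i(\cdot,x'')\,\check v_i^{\circ}\ =\ 0\qquad\text{near }x'.
\]
If $k\geq1$, then Lemma~\ref{l.determinant} contradicts the independence of the $v_i$. If $k=0$, then the $v_i^\circ$ are algebraic numbers that are linearly independent over $\Qbar$. In this case $r=1$ and $\psi_1(x)v_1^\circ\neq0$, which is again a contradiction.
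\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.flats}]
Let $\cO$ be the sheaf of holomorphic functions on $\C^d$. As $M$ is finitely presented, $\cM=\cO\otimes_RM$ is a coherent analytic sheaf. Its stalk at $x\in\R^d$ is $\cM_x$. Consider the global section
\[
 s\ =\ \sum_{j=1}^m e(a_j\cdot y)\otimes u_j .
\]
Its annihilator is a coherent ideal sheaf $\mathcal J$, and $Z=\{y\in\C^d\mid s_y\neq0\}$ is the analytic set defined by $\mathcal J$. The map in Lemma~\ref{l.injective} sends $s_x$ to the germ of $\check\delta_\Lambda$ at $x$. Consequently,
\begin{equation}\label{e.support}
 \Sigma(\Lambda)\ =\ Z\cap\R^d .
\end{equation}

Now let $x\in\Sigma(\Lambda)$. The non-zero submodule $\cO_xs_x$ of $\cM_x$ has an associated prime, and this prime contains $\mathcal J_x$. By \eqref{e.ass}, it equals $\fq_C$ for some $C\in\mathcal C$ with $\pi(x)\in C$. Thus $Z$ contains a neighbourhood of $x$ in the complexification of $x+V_C$. By the identity theorem, it contains the whole complexification. Therefore \eqref{e.support} gives $x+V_C\ssq\Sigma(\Lambda)$.

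The set $x+V_C$ is a connected component of $\pi^{-1}(C)$. Since $\mathcal C$ is finite, these components form a locally finite family of rational flats.
\end{proof}

This completes the proof of Theorem~\ref{t.multi}, and with it that of Corollary~\ref{c.nowhere_dense}.

\section{Periodic spectra on the two-torus}\label{TwoTorus}

For $\Lambda\ssq\Z^d$ and $u=1_\Lambda$, we have $M=R/\Ann(u)$, and $s=1\otimes u$ in the preceding proof. Hence \eqref{e.support} specialises to the following.

\begin{cor}\label{c.zero_set}
If $\Lambda\ssq\Z^d$, then $\Sigma(\Lambda)$ is the set of common real zeros of $\Ann(1_\Lambda)$. Its image in $\T^d$ is a finite union of torsion cosets.
\end{cor}

In the plane, this allows us to replace the spectral condition by a single convolution equation.

\begin{proof}[Proof of Theorem~\ref{t.periodic}]
Let $\Lambda\ssq\Z^2$ be a spectrum of $\Omega$ and $u=1_\Lambda$. By Lemma~\ref{l.gap} and Corollary~\ref{c.zero_set}, $\pi(\Sigma(\Lambda))$ consists of a finite set $S$ of isolated torsion points and of finitely many circles $\{z^n=\zeta\}$. Here $n$ is primitive and $\zeta$ is a root of unity.

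Such a circle lies in $\pi(\Sigma(\Lambda))$ if and only if $z^n-\zeta$ divides every element of $\Ann(u)$. Since $u$ has rational values, $\Ann(u)$ is invariant under Galois conjugation of the coefficients. Hence, together with $\zeta$, all its conjugates occur. A product of cyclotomic polynomials in the monomials $z^n$ therefore gives $P_0\in\Z[z_1^{\pm1},z_2^{\pm1}]$ whose zero set in $\T^2$ is exactly the union of these circles. (If there are none, let $P_0=1$.) The real zeros of $P_0$ form a union of lines in $\Sigma(\Lambda)$. As $\Sigma(\Lambda)\cap\Delta=\{0\}$, the polynomial $P_0$ has no zero in $\Delta$.

The periodic distribution $\check u$ has finite order. Hence, if $P$ is a sufficiently high power of $P_0$, then $P\check u$ is supported in $\pi^{-1}(S)$ (see \cite[Theorem~2.3.3]{Hormander}). So $g=P*u$ is a finite sum of products of polynomials with characters of finite order. Being bounded, $g$ is periodic.

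By Theorem~\ref{t.GT}, there is a periodic set $A\ssq\Z^2$ with $P*1_A=g$. Then $P\check\delta_A=P\check\delta_\Lambda$, so that $\check\delta_A=\check\delta_\Lambda=|\Omega|\delta_0$ on $\Delta$. As $A$ is periodic, $\check\delta_A=\sum_tc_t\delta_t$ is a measure supported on a lattice. The function $\Phi$ vanishes outside $\Delta$, and thus the Poisson summation formula gives
\[
 \sum_{\lambda\in A}|\widehat f(\xi-\lambda)|^2\ =\ \sum_tc_t\,\Phi(t)\,e(-\xi\cdot t)\ =\ |\Omega|^2\qquad(\xi\in\R^2).
\]
By \eqref{e.parseval}, $A$ is a spectrum of $\Omega$.
\end{proof}

\section{Examples and scope of the results}\label{Examples}

We close with three remarks on the hypotheses and the conclusions of Theorem~\ref{t.multi}.

\begin{rem}\label{r.no_lattice}
The zeros of $\widehat f$ found in Lemma~\ref{l.criterion} need not be differences of points of $\Lambda$. Let $\Omega=[0,1/3)\times[0,1)$, let $\alpha$ be irrational, and put $c(k)=\lfloor3\{k\alpha\}\rfloor$, where $\{\cdot\}$ is the fractional part. Every coset of $3\Z$ is a spectrum of $[0,1/3)$, so that
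\[
 \Lambda=\{(n,k)\in\Z^2\mid n\equiv c(k)\bmod3\}
\]
is a spectrum of $\Omega$. If $\{r\alpha\}\in(1/3,2/3)$, then $c(k+r)\neq c(k)$ for all $k$, and hence $(0,r)\notin\Lambda-\Lambda$. Every non-zero subgroup of $\Z$ contains such an $r$. Thus $\Lambda-\Lambda$ contains no lattice.
\end{rem}

\begin{rem}
Multi-tiling cannot be improved to tiling, as the counterexample in \cite{Tao} has a periodic spectrum. Likewise, Corollary~\ref{c.nowhere_dense} is a statement about the closure of $\Omega$, and not about $\Omega$ itself. For every measurable $E\ssq[0,1/2)$, the set $E\cup\big(([0,1/2)\setminus E)+1/2\big)$ has the spectrum $2\Z$. If $E$ and its complement both have positive measure in every subinterval of $[0,1/2)$, then this set contains no interval, even up to a null set.
\end{rem}

\begin{rem}
Spectra that are not of the form \eqref{e.cosets} for any lattice exist already for the unit square, since the columns of $\Z^2$ can be shifted independently of each other. For such spectra, the module $M$ is no longer finitely generated, and the proof of Proposition~\ref{p.flats} does not apply. We do not know whether the hypothesis on the spectrum can be dropped from Theorem~\ref{t.multi}. A positive answer would settle Matolcsi's question in $\R^d$ in full.
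\end{rem}

\begin{thebibliography}{99}

\bibitem{Fuglede}
B.~Fuglede.
Commuting self-adjoint partial differential operators and a group theoretic problem.
{\em J. Funct. Anal.}, 16:101--121, 1974.

\bibitem{Tao}
T.~Tao.
Fuglede's conjecture is false in 5 and higher dimensions.
{\em Math. Res. Lett.}, 11:251--258, 2004.

\bibitem{Matolcsi}
M.~Matolcsi.
Fuglede's conjecture fails in dimension 4.
{\em Proc. Amer. Math. Soc.}, 133:3021--3026, 2005.

\bibitem{Zhang}
T.~Zhang.
Both directions of Fuglede's conjecture fail in dimension two.
Preprint {\tt arXiv:2607.15632}, 2026.

\bibitem{LM}
N.~Lev and M.~Matolcsi.
The Fuglede conjecture for convex domains is true in all dimensions.
{\em Acta Math.}, 228:385--420, 2022.

\bibitem{IK}
A.~Iosevich and M.~N. Kolountzakis.
Periodicity of the spectrum in dimension one.
{\em Anal. PDE}, 6:819--827, 2013.

\bibitem{KLM}
M.~N. Kolountzakis, N.~Lev, and M.~Matolcsi.
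Spectral sets and weak tiling.
{\em Sampl. Theory Signal Process. Data Anal.}, 21, 2023. {\tt arXiv:2209.04540}.

\bibitem{BSW}
A.~Borichev, M.~Sodin, and B.~Weiss.
Spectra of stationary processes on $\Z$.
In {\em 50 years with Hardy spaces}, Birkh\"auser, 2018. {\tt arXiv:1701.03407}.

\bibitem{LachiezeRey}
R.~Lachi\`eze-Rey.
Maximal rigidity of random measure and uniqueness pairs: stealthy processes, quasicrystals and periodicity.
Preprint {\tt arXiv:2512.10686}, 2025.

\bibitem{KS}
J.~Kari and M.~Szabados.
An algebraic geometric approach to Nivat's conjecture.
{\em Inform. and Comput.}, 271:104481, 2020.

\bibitem{GT}
R.~Greenfeld and T.~Tao.
Some variants of the periodic tiling conjecture.
Preprint {\tt arXiv:2505.06757}, 2025.

\bibitem{Matsumura}
H.~Matsumura.
{\em Commutative ring theory}.
Cambridge University Press, 1986.

\bibitem{Serre}
J.-P. Serre.
G\'eom\'etrie alg\'ebrique et g\'eom\'etrie analytique.
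{\em Ann. Inst. Fourier}, 6:1--42, 1956.

\bibitem{Hormander}
L.~H\"ormander.
{\em The analysis of linear partial differential operators I}.
Springer, second edition, 1990.

\end{thebibliography}
\end{document}
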